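\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.5in,top=1in,right=1in,nohead]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{\bf Exceptional secant planes in arbitrary characteristic: linear series along general and $k$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-30pt}
\begin{abstract}
We prove that, over an algebraically closed field of any characteristic, the space of series $g^s_m$ equipped with a $d$-secant $(d-r-1)$-plane on a general curve is either empty or pure of the expected dimension. This extends theorems of Cotterill and Farkas from characteristic zero, and answers a question of Cela and Lian. Together with their existence theorem, it decides which secant planes occur on a general curve. For complete series, we show that the expected dimension already holds on a suitable $k$-sheeted cover of $\PP^1$, whenever $k\geq g-m+2s+r$ is invertible in the field. Over $\mathbb{C}$ it therefore holds on the general $k$-gonal curve. The proof replaces flag curves by rational curves glued along $x\mapsto\zeta x$, for a root of unity $\zeta$, and the Wronskian by a difference determinant.
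\end{abstract}

\section{Introduction: pairs of series over an arbitrary field}

According to the Brill--Noether theorem, the series $g^s_m$ on a general curve of genus $g$ depend on
\[
\rho=\rho(g,s,m):=g-(s+1)(g-m+s)
\]
parameters \cite{GH}. The theorem holds in every characteristic; see \cite{Os} for a short proof. We will show that the same is true of its analogue for pairs of series.

A {\it $d$-secant $(d-r-1)$-plane} to a $g^s_m$ is an inclusion
\begin{equation}\label{inclusion}
g^{s-d+r}_{m-d}+D\hookrightarrow g^s_m,
\end{equation}
where $D$ is an effective divisor of degree $d$. For a fixed $g^s_m$, such inclusions are expected to depend on
\[
\mu:=d-r(s+1-d+r)
\]
parameters. In characteristic zero, Cotterill \cite[Thms. 1, 2]{Co} showed that a general curve carries no inclusion \eqref{inclusion} when $\rho=0$ and $\mu<0$, and that finitely many series admit one when $\rho=1$ and $\mu=-1$. Farkas \cite[Thm. 0.1]{Fa1} showed that the space of inclusions always has dimension $\rho+\mu$ if it is nonempty. He later allowed the points of $D$ to have prescribed multiplicities \cite{Fa2}. Degenerations of inclusions are studied further in \cite{CHZ}.

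Recently, Cela and Lian \cite{CL} proved a sharp {\it existence} theorem for secant planes, valid in all characteristics. They leave open whether the nonexistence and dimension theorems hold in positive characteristic \cite[\S1 and \S2.2]{CL}. The proofs of Cotterill and Farkas use the fact that ramification conditions at distinct points of $\PP^1$ intersect properly. This fails in characteristic $p$, where the pencil $\langle 1,x^p\rangle$ is ramified everywhere. The usual remedy is to use a chain of elliptic curves, but on a chain one has no evident control over the limit of $D$.

In this paper we answer the question affirmatively. Our degenerate curves carry a pencil whose degree we may choose, so we also obtain results for curves that are far from general in moduli. These appear to be new over $\mathbb{C}$ as well.

Throughout, $K$ is an algebraically closed field of arbitrary characteristic, and $g\geq2$. (For $g\leq 1$ the estimates we need follow from Riemann--Roch.) We fix integers $s,m,d,r$ with $d\geq 0$ and $0\leq d-r\leq s$, and positive integers $d_1,\dots,d_t$ whose sum is $d$. Given points $p_1,\dots,p_t$ of a smooth curve $C$, not necessarily distinct, we write $D=\sum d_jp_j$. Let $G(C)$ be the projective scheme of tuples $(L,V,W,p_1,\dots,p_t)$ in which $L\in\Pic^m(C)$ and
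\[
V\subset H^0(L),\qquad W\subset V\cap H^0(L(-D))
\]
have dimensions $s+1$ and $s+1-d+r$, respectively. Its expected dimension is
\[
\delta:=\rho+\mu-(d-t).
\]
When every $d_j$ is $1$, we have $\delta=\rho+\mu$, and $G(C)$ is a finite cover of the space of inclusions \eqref{inclusion}. Forgetting the subspaces maps $G(C)$ to the closed set
\[
\Sigma(C):=\{(L,p_1,\dots,p_t):\ h^0(L)\geq s+1,\ h^0(L(-D))\geq s+1-d+r\}
\]
in $\Pic^m(C)\times C^t$. A negative upper bound on a dimension means that the space in question is empty.

\subsection{Roadmap}

Our main result is the following.

\begin{thm}\label{general}
Let $C$ be a general curve of genus $g$ over $K$. Then every irreducible component of $G(C)$ has dimension $\delta$. In particular, if $\rho+\mu<0$, no $g^s_m$ on $C$ has a $d$-secant $(d-r-1)$-plane.
\end{thm}

We deduce it from an estimate for covers of the line, which is proved in Section~\ref{validative}. Set
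\[
k_0:=g-m+2s+r,\qquad
\varepsilon(k):=\begin{cases}0&\text{if }k\geq k_0,\\ \lfloor (k_0-k+1)^2/2\rfloor&\text{if }k<k_0.\end{cases}
\]

\begin{thm}\label{gonal}
Assume that $g-m+s\geq0$ and $r\geq0$, and let $k\geq2$ be invertible in $K$. There is a smooth curve $C$ of genus $g$ over $K$, with a separable map of degree $k$ to $\PP^1$, for which
\[
\dim\Sigma(C)\leq\delta+\varepsilon(k).
\]
If the characteristic is zero or larger than $k$, the general curve of genus $g$ with a map of degree $k$ to $\PP^1$ has this property.
\end{thm}

For example, the general complex curve of genus $100$ has gonality $51$. Theorem~\ref{gonal} shows that already on the general $20$-gonal curve of that genus, no $g^9_{99}$ has a $5$-secant $3$-plane.

In Section~\ref{generalcurve} we prove Theorem~\ref{general}. We then combine it with \cite{CL} to obtain a criterion that does not depend on the characteristic.

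\begin{thm}\label{criterion}
Assume that $1\leq d-r\leq s-1$. A general curve of genus $g$ over $K$ carries a $g^s_m$ with a $d$-secant $(d-r-1)$-plane if and only if
\[
\rho\geq0,\qquad \rho(g,s-d+r,m-d)\geq0,\qquad\text{and}\qquad\rho+\mu\geq0.
\]
\end{thm}

Sufficiency in Theorem~\ref{criterion} is due to Cela and Lian. What we add is the necessity of the last inequality in positive characteristic.

Several ideas in the proof come from earlier work. Specialization to nodal rational curves goes back to Castelnuovo, and is the method of \cite{GH}. The idea of spending moduli of the degenerate curve in order to bring the points of $D$ together is Farkas' \cite{Fa1}; Lemma~\ref{valuation} is a version of it. Lemma~\ref{casorati} takes the place of the Pl\"ucker formula in \cite{EH}. It uses Casorati's classical difference analogue of the Wronskian, which also appears in Schubert calculus \cite{MTV}. Our bookkeeping with boxes is modeled on the tableaux of \cite{CDPR,Pf}.

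\section{Validative study: covers of the line}\label{validative}

In this section we prove Theorem~\ref{gonal}. Write
\[
n:=s+1,\qquad n':=s+1-d+r,\qquad a:=g-m+s,\qquad a':=a+r.
\]
Then $1\leq n'\leq n$ and $0\leq a\leq a'$. Moreover,
\begin{equation}\label{numerology}
m-g=n-1-a,\qquad m-d-g=n'-1-a',\qquad k_0=n+a'-1,
\end{equation}
and
\begin{equation}\label{delta}
\delta=g+t-na-n'a'+n'a.
\end{equation}

The proof explains the terms of \eqref{delta}. The two series require $na$ and $n'a'$ conditions, respectively. We degenerate until the $g$ nodes of a rational curve separate into clusters. A cluster of $\gamma$ nodes accounts for at most $2\gamma$ conditions. At least $g-t$ clusters can be separated from $D$, and all but $n'a$ of these account for at most $\gamma$ conditions.

\subsection{A nodal cover}

Fix a primitive $k$th root of unity $\zeta\in K$. Let $F$ be an algebraic closure of $K(z_1,\dots,z_g)$, where the $z_i$ are indeterminates. Let $X$ be the integral nodal curve over $F$ obtained from $\PP^1$, with coordinate $x$, by identifying $z_i$ with $\zeta z_i$ for $i=1,\dots,g$. The function $x^k$ descends to a separable map $f\colon X\to\PP^1$ of degree $k$.

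\begin{lem}\label{smoothing}
There is a flat projective family $\mc{X}$ over $F[[\tau]]$, with special fiber $X$ and smooth generic fiber, to which $f$ extends.
\end{lem}

\begin{proof}
The map $f^*\Omega_{\PP^1}\to\Omega_X$ is injective. Its cokernel $Q$ has finite length and represents the cotangent complex of $f$. Locally $\Omega_X$ has a two-term free resolution, and hence so does $Q$. Thus $\Ext^2(Q,\mc{O}_X)=0$, and deformations of $f$ with fixed target are unobstructed. The space of first-order deformations is $H^0(\mc{E}xt^1(Q,\mc{O}_X))$. It surjects onto $H^0(\mc{E}xt^1(\Omega_X,\mc{O}_X))$, because $f^*\Omega_{\PP^1}$ is locally free. So some formal deformation of $f$ smooths every node. It is algebraizable since $f^*\mc{O}(1)$ is ample.
\end{proof}

Until the end of this section, $C$ denotes the geometric generic fiber of $\mc{X}$. It suffices to bound $\dim\Sigma(C)$. Indeed, in a family of smooth curves the sets $\Sigma$ are proper over the base, so their dimension is upper semicontinuous. Spreading $C$ and its pencil out over a $K$-variety and specializing, we get a curve over $K$ that satisfies the same bound. If the characteristic is zero or larger than $k$, every degree-$k$ cover deforms to a simply branched one, and these form an irreducible family \cite{Fu}. The last assertion of Theorem~\ref{gonal} then follows as well.

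Accordingly, assume that $\Sigma(C)$ is nonempty, of dimension $b$. We must show that $b\leq\delta+\varepsilon(k)$.

\subsection{From linear series to polynomials}

By {\it gluing data} we mean a tuple $\Lambda=((\alpha_i:\beta_i))_{i=1}^g$ of points of $\PP^1(F)$. Given $u\in K^*$, we say that a Laurent polynomial $\phi\in F[x,x^{-1}]$ {\it is of type $(\Lambda,u)$ at $z_i$} if
\begin{equation}\label{gluing}
\alpha_i\,\phi(\zeta z_i)=u\,\beta_i\,\phi(z_i).
\end{equation}
If this holds for every $i$, we say that $\phi$ is of type $(\Lambda,u)$.

\begin{lem}\label{data}
There are gluing data $\Lambda$ and $\Lambda'$, a finite set $U\subset K^*\setminus\langle\zeta\rangle$, and elements $y_1,\dots,y_{t'}\in F$, with
\begin{equation}\label{budget}
b\leq |U|+t-t',
\end{equation}
for which the following objects exist:
\begin{enumerate}
\item[(i)] an $n$-dimensional space $V$ of polynomials of degree at most $m$ and type $(\Lambda,1)$;
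\item[(ii)] an $n'$-dimensional space $W$ of polynomials of degree at most $m-d$ and type $(\Lambda',1)$;
\item[(iii)] for each $u\in U$, a nonzero polynomial $\phi_u$ of degree less than $g$ and type $(\Lambda,u)$;
\item[(iv)] a Laurent polynomial $\sigma=x^e\prod_h(1-\eta_h/x)$, where $0\leq e\leq d$ and each $\eta_h$ is a power of $\zeta$ times some $y_j$, such that every element of $\sigma W$ is of type $(\Lambda,1)$ at each $z_i\notin\{y_1,\dots,y_{t'}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Choice of a point of $\Sigma(C)$.} Fix a point $p_\infty\in C$ that specializes to $\infty\in X$. For $u\in K^*$, glue $\mc{O}_{\PP^1}((g-1-m)\infty)$ to a line bundle on $X$ by the rule $\phi(\zeta z_i)=u\phi(z_i)$. Line bundles on a curve are unobstructed, so this one extends to a line bundle $N_u$ on $\mc{X}$. The locus
\[
\Theta_u:=\{L\in\Pic^m(C):\ h^0(L\otimes N_u)>0\}
\]
is a translate of the theta divisor, and is therefore ample.

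Let $Z\subset\Sigma(C)$ be closed, irreducible and of positive dimension. If $L$ is nonconstant on $Z$, then for every $u$ the condition $L\in\Theta_u$ defines a nonempty subset of $Z$ of codimension at most one. Otherwise some $p_j$ is nonconstant on $Z$, and the same is true of the condition $p_j=p_\infty$. Start with a $b$-dimensional component and cut $b$ times in this way, using a new $u\notin\langle\zeta\rangle$ whenever one is needed. We obtain a set $U$ and a point $(L,p_1,\dots,p_t)\in\Sigma(C)$ such that $L\in\Theta_u$ for all $u\in U$, and at least $b-|U|$ of the $p_j$ equal $p_\infty$.

\medskip
{\it Specialization.} After a finite base change, $L$ and the $p_j$ are defined over the generic point of the base, and the surface $\mc{X}$ is normal. Renumber so that $p_1,\dots,p_{t'}$ are the points that do not specialize to $\infty$. Then \eqref{budget} holds. For $j\leq t'$, let $y_j$ be the coordinate of the limit of $p_j$ if that limit is a smooth point of $X$. If the limit is the $i$th node, let $y_j=z_i$.

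Extend $L$ to a reflexive sheaf $\mc{O}_{\mc{X}}(H)$, for a Weil divisor $H$, and let $\overline{D}$ be the closure of $D$. The sheaves $\mc{O}_{\mc{X}}(H-\overline{D})\subset\mc{O}_{\mc{X}}(H)$ are flat over the base and have depth two at closed points. Their restrictions $M_0$ and $L_0$ to $X$ are thus torsion-free of rank one. The induced map $M_0\to L_0$ is an isomorphism away from $\overline{D}$. On the smooth locus of $X$, its divisor of zeros is the restriction of $\overline{D}$.

Near a node, $L_0$ is either a line bundle or the pushforward of a line bundle from the normalization. Pull $L_0$ back to $\PP^1$, divide by torsion, and twist by $z_i$ for each node of the second kind. We get a line bundle $L^+$ whose pushforward to $X$ contains $L_0$, with colength one at every node. Comparing Euler characteristics gives $L^+\cong\mc{O}(m\infty)$. So there are gluing data $\Lambda$ for which $H^0(L_0)$ is the space of polynomials of degree at most $m$ and type $(\Lambda,1)$. Likewise, $H^0(L_0\otimes N_u)$ is the space of polynomials of degree less than $g$ and type $(\Lambda,u)$. The same construction applied to $M_0$ gives $M^+\cong\mc{O}((m-d)\infty)$ and $\Lambda'$. Semicontinuity now yields (i), (ii) and (iii).

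The map $M_0\to L_0$ is multiplication by a rational function $\sigma_0$, viewed as a rational section of $\mc{O}(d\infty)$. The order of this section at $\infty$ is $\sum_{j>t'}d_j$, so $\sigma_0$ has degree $e:=\sum_{j\leq t'}d_j$. It is a unit at $z_i$ and $\zeta z_i$ whenever $\overline{D}$ misses the $i$th node, and there it carries type $(\Lambda',1)$ to type $(\Lambda,1)$. Its finite zeros and poles are among the $y_j$ and $\zeta y_j$, with poles only over nodes. Multiply $\sigma_0$ by a high power of $\prod_{j\leq t'}(1-y_j^k/x^k)$ and by a suitable constant. Multiplication by a Laurent polynomial in $x^k$ preserves \eqref{gluing}, so the result satisfies (iv).
\end{proof}

\subsection{Separating the nodes}

We now degenerate the $z_i$ by choosing a valuation of $F$. Valuations are written multiplicatively, and may have any rank.

\begin{lem}\label{valuation}
There is a valuation $|\cdot|$ of $F$, trivial on $K$, such that at least $g-t'$ distinct values $|z_i|$ are larger than every $|y_j|$.
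\end{lem}

\begin{proof}
Set $h=g-t'$. We may assume that $h>0$. Let $Z\subset\PP^{g+t'-1}_K$ be the closure of the image of the $F$-point $(z_1:\dots:z_g:y_1:\dots:y_{t'})$. Since the $z_i$ are algebraically independent, $\dim Z\geq g-1$. So $Z$ contains a closed irreducible subvariety $Z_1$ of dimension $h-1$ on which all the $y$-coordinates vanish.

Given $Z_l$, choose a coordinate $z_{i_l}$ that does not vanish identically on it. If $l<h$, then $Z_l$ is projective of positive dimension, and we let $Z_{l+1}$ be a component of $Z_l\cap\{z_{i_l}=0\}$. This defines $Z_1\supset\dots\supset Z_h$ and $i_1,\dots,i_h$.

Choose a valuation of $K(Z)$ with center $Z_1$, then a valuation of its residue field with center $Z_2$, and so on. Their composite has a valuation ring with primes $P_1\subset\dots\subset P_h$ whose centers are $Z_1,\dots,Z_h$. Divide all coordinates by $z_{i_h}$. Then every $y_j$ lies in $P_1$, while $z_{i_l}\notin P_l$ for all $l$, and $z_{i_l}\in P_{l+1}$ for $l<h$. Hence
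\[
|y_j|<|z_{i_1}|<\dots<|z_{i_h}|
\]
for every $j$. Any extension of this valuation to $F$ will do.
\end{proof}

Fix such a valuation. Its value group is divisible, and its residue field $\kappa$ contains $K$. We make no assumption about nodes of equal absolute value, which may collide in the limit in any way.

Let $\xi\in F^*$, and let $\phi$ be a nonzero Laurent polynomial. Divide $\phi(\xi x)$ by a coefficient of largest absolute value, and let $\phi^\xi\in\kappa[x,x^{-1}]$ be the reduction. It is well-defined up to a scalar, and multiplicative in $\phi$. Write $\ord$ and $\deg$ for the lowest and highest exponents of a Laurent polynomial. Factoring $\phi$ shows that
\begin{equation}\label{newton}
\deg\phi^\xi-\ord\phi^\xi=\#\{\text{roots of $\phi$ of absolute value }|\xi|\},
\end{equation}
where roots are counted with multiplicity.

For a subspace $E\subset F[x,x^{-1}]$, the scalar multiples of the reductions $\phi^\xi$, $\phi\in E$, form a $\kappa$-vector space $E^\xi$. For a finite-dimensional space $E$ of Laurent polynomials, let $\ord(E)$ and $\deg(E)$ be the sets of orders and degrees of its nonzero elements. Each has $\dim E$ elements. The next lemma is the usual compatibility between the aspects of a refined limit linear series on a chain of rational curves.

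\begin{lem}\label{chain}
Let $E\subset F[x,x^{-1}]$ be finite-dimensional. Then $\dim E^\xi=\dim E$ for all $\xi$. Moreover, there is a finite subset of $|F^*|$ such that whenever a list $|\xi_1|<\dots<|\xi_N|$ contains it, we have
\[
\ord(E)=\ord(E^{\xi_1}),\qquad \deg(E^{\xi_j})=\ord(E^{\xi_{j+1}}),\qquad \deg(E^{\xi_N})=\deg(E)
\]
for $1\leq j<N$.
\end{lem}

\begin{proof}
Let $\pi_I$ be the Pl\"ucker coordinates of $E$ in the monomial basis, and let $\|I\|$ be the sum of the elements of $I\subset\mathbb{Z}$. Among the $I$ with $\pi_I\neq0$, the set $\ord(E)$ is the unique one minimizing $\|I\|$, and $\deg(E)$ is the unique one maximizing it.

The substitution $x\mapsto\xi x$ replaces $\pi_I$ by $\pi_I\xi^{\|I\|}$. Choose $I$ for which this has largest absolute value, and take the basis whose coefficient matrix is the identity in the columns $I$. This basis has integral coefficients, and reduces to a basis of $E^\xi$. So $\dim E^\xi=\dim E$, and the nonzero Pl\"ucker coordinates of $E^\xi$ are indexed by those $I$ that maximize $|\pi_I||\xi|^{\|I\|}$.

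Put $c_h=\max_{\|I\|=h}|\pi_I|$. Take the finite set of values of $|\xi|$ at which two of the nonzero terms $c_h|\xi|^h$ are equal. No such value lies strictly between $|\xi_j|$ and $|\xi_{j+1}|$. Hence the largest $h$ that maximizes $c_h|\xi_j|^h$ is also the smallest that maximizes $c_h|\xi_{j+1}|^h$. For this $h$, both $\deg(E^{\xi_j})$ and $\ord(E^{\xi_{j+1}})$ are the unique $I$ with $\|I\|=h$ and $|\pi_I|=c_h$. Similarly, the smallest $h$ with $c_h\neq0$ is maximizing at $\xi_1$, and the largest is maximizing at $\xi_N$. This gives the other two equalities.
\end{proof}

\subsection{A substitute for the Pl\"ucker formula}

Fix $\xi\in F^*$ and gluing data $\Lambda$. Let $\gamma\geq 0$ be the number of indices $i$ with $|z_i|=|\xi|$. Let $S(u)$ be the space of Laurent polynomials that are of type $(\Lambda,u)$ at these $\gamma$ points. Note that
\begin{equation}\label{shift}
x^cS(u)=S(\zeta^cu)\qquad\text{for all }c\in\mathbb{Z}.
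\end{equation}
Let $\nu(u)$ be the dimension of the space of polynomials of degree less than $\gamma$ in $S(u)^\xi$.

\begin{lem}\label{casorati}
We have
\begin{equation}\label{total}
\sum_{u\in K^*}\nu(u)\leq\gamma.
\end{equation}
Moreover, for every finite-dimensional $E\subset S(u)$ and every $c\in\mathbb{Z}$,
\begin{equation}\label{crossing}
\#\{h\in\deg(E^\xi):h<c+\gamma\}-\#\{h\in\ord(E^\xi):h<c\}\leq\nu(\zeta^{-c}u).
\end{equation}
\end{lem}

\begin{proof}
Rescaling $x$, we may assume that $\xi=1$. Let $\lambda(u)$ be the least degree of an element of $S(u)^\xi$ of order zero, or $\infty$ if there is none. Take distinct $u_1,\dots,u_h\in K^*$ with $\lambda(u_j)$ finite. Choose $\phi_j\in S(u_j)$ with integral coefficients, whose reduction $\psi_j$ has order zero and degree $\lambda(u_j)$. Consider
\[
\Delta(x):=\det\bigl(u_j^{-l}\phi_j(\zeta^lx)\bigr)_{0\leq l\leq h-1,\ 1\leq j\leq h}.
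\]
The reduction of $\Delta$ is a polynomial of degree at most $\sum\lambda(u_j)$. Its constant term is $\prod\psi_j(0)$ times the Vandermonde determinant of the $u_j^{-1}$. This is nonzero, whatever the characteristic. By \eqref{newton}, $\Delta$ has at most $\sum\lambda(u_j)$ roots of absolute value $1$.

Now suppose that $|z_i|=1$ and $0\leq l\leq h-2$. By \eqref{gluing}, the rows $R_l$ of our matrix satisfy
\[
\alpha_iR_{l+1}=\beta_iR_l\qquad\text{at }x=\zeta^{-l}z_i.
\]
Two pairs $(i,l)$ and $(i',l')$ give the same element $\zeta^{-l}z_i$ of $F$ only if $i=i'$ and $l\equiv l'\pmod k$. As $k\geq2$, the relations at a given point involve disjoint pairs of rows, and so are independent. A determinant vanishes to order at least the corank of its matrix. Thus $\Delta$ has at least $(h-1)\gamma$ roots of absolute value $1$. It follows that $\sum_j(\gamma-\lambda(u_j))\leq\gamma$, and hence that
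\begin{equation}\label{lambda}
\sum_{u\in K^*}\max(\gamma-\lambda(u),0)\leq\gamma.
\end{equation}

The polynomials of degree less than $\gamma$ in $S(u)^\xi$ have $\nu(u)$ distinct orders $c\geq0$. For each of these, \eqref{shift} gives $\lambda(\zeta^{-c}u)<\gamma-c$. The map $(u,c)\mapsto(\zeta^{-c}u,c)$ is injective, and takes values among the pairs $(v,c)$ with $0\leq c<\gamma-\lambda(v)$. So \eqref{lambda} implies \eqref{total}.

In \eqref{crossing}, the first term is the dimension of the subspace of $E^\xi$ on which $\deg<c+\gamma$. The second is the codimension of the subspace on which $\ord\geq c$. The difference is at most the dimension of the intersection of these subspaces. Multiplying that intersection by $x^{-c}$ and using \eqref{shift}, we see that its dimension is at most $\nu(\zeta^{-c}u)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{gonal}}

Take the data of Lemma~\ref{data} and the valuation of Lemma~\ref{valuation}. Choose a list $|\xi_1|<\dots<|\xi_N|$ that contains every $|z_i|$, and to which Lemma~\ref{chain} applies for $V$, for $W$, and for each line $F\phi_u$. Let $\gamma_j$ be the number of $i$ with $|z_i|=|\xi_j|$. Set $g_j=\gamma_1+\dots+\gamma_j$, so that $g_0=0$ and $g_N=g$. Let $\nu_j$ and $\nu'_j$ be the functions of Lemma~\ref{casorati} attached to $(\xi_j,\Lambda)$ and $(\xi_j,\Lambda')$, respectively.

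Call $j$ {\it outer} if $\gamma_j>0$ and $|\xi_j|$ is larger than all of $|y_1|,\dots,|y_{t'}|$. By Lemma~\ref{valuation}, there are at least $g-t'$ outer indices.

For $c\in\mathbb{Z}$ and $1\leq j\leq N$, set
\[
\begin{split}
A_j(c)&:=\#\{h\in\deg(V^{\xi_j}):h<c+g_j\},\\
B_j(c)&:=\#\{h\in\deg(W^{\xi_j}):h+e<c+g_j\}.
\end{split}
\]
Define $A_0$ and $B_0$ by the same formulas, using the sets $\ord(V)$ and $\ord(W)$. By Lemma~\ref{chain} and \eqref{crossing}, for all $j\geq1$ we have
\begin{equation}\label{steps}
A_j(c)-A_{j-1}(c)\leq\nu_j(\zeta^{-c-g_{j-1}}),\qquad
B_j(c)-B_{j-1}(c)\leq\nu'_j(\zeta^{e-c-g_{j-1}}).
\end{equation}
If $j$ is outer, then $\sigma^{\xi_j}=x^e$, so that $(\sigma W)^{\xi_j}=x^eW^{\xi_j}$. In that case, Lemma~\ref{data}(iv) allows us to apply \eqref{crossing} to $\sigma W$ with the gluing data $\Lambda$. We obtain
\begin{equation}\label{outerstep}
B_j(c)-B_{j-1}(c)\leq\nu_j(\zeta^{-c-g_{j-1}})\qquad\text{for $j$ outer}.
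\end{equation}

{\flushleft\bf Boxes and their times.} We attach a {\it time} in $\{1,\dots,N\}$ to each of the following $na+n'a'+|U|$ objects.

\begin{itemize}
\item A {\it $V$-box} is a pair $(i,l)$ with $1\leq i\leq n$ and $1\leq l\leq a$. Its {\it diagonal} is $c=i-l$. Since $V$ consists of polynomials of degree at most $m$, \eqref{numerology} gives
\[
A_0(c)\leq\max(c,0)<i\leq\min(n,a+c)\leq A_N(c).
\]
The time of the box is the least $j$ with $A_j(c)\geq i$.

\item A {\it $W$-box} is a pair $(i,l)$ with $1\leq i\leq n'$ and $1\leq l\leq a'$. Its diagonal is $c=i-l+e$. In the same way, $B_0(c)<i\leq B_N(c)$. The time of the box is the least $j$ with $B_j(c)\geq i$.

\item The time of an element $u\in U$ is the least $j$ with $\deg\phi_u^{\xi_j}<g_j$. It exists because $\deg\phi_u<g$. For this $j$ we have $\ord\phi_u^{\xi_j}\geq g_{j-1}$, by Lemma~\ref{chain}. So \eqref{crossing} gives
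\begin{equation}\label{ustep}
\nu_j(\zeta^{-g_{j-1}}u)\geq1.
\end{equation}
\end{itemize}

A $V$-box $(i,l)$ with diagonal $c$ and time $j$ satisfies $A_{j-1}(c)<i\leq A_j(c)$. The right side of the first inequality in \eqref{steps} therefore bounds the number of such boxes. Likewise, the second inequality in \eqref{steps} bounds the number of $W$-boxes with diagonal $c$ and time $j$, and so does \eqref{outerstep} when $j$ is outer.

Call $j$ {\it shared} if some $V$-box and some $W$-box have the same diagonal and both have time $j$.

\begin{lem}\label{shared}
At most $n'a$ indices are shared.
\end{lem}

\begin{proof}
For each shared $j$, choose a $V$-box $(i,l)$ and a $W$-box $(i',l')$ as in the definition, and label $j$ by $(i',l)$. There are $n'a$ possible labels. Suppose that $j_1<j_2$ have the same label $(i',l)$, and let $c_1$ and $c_2$ be the corresponding diagonals. For $h=1,2$, the index $j_h$ is both
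\[
\text{the least $j$ with }B_j(c_h)\geq i',\qquad\text{and the least $j$ with }A_j(c_h)-c_h\geq l.
\]
Since $B_j(c)$ is nondecreasing in $c$, the first description forces $c_2<c_1$. Since $A_j(c+1)\leq A_j(c)+1$, the function $A_j(c)-c$ is nonincreasing in $c$, and the second description forces $c_2>c_1$. So the labels are distinct.
\end{proof}

{\flushleft\bf The range of the diagonals.} The diagonals of $V$-boxes lie in $[1-a,\,n-1]$, and those of $W$-boxes lie in $[1-a'+e,\,n'-1+e]$. The difference of two diagonals is therefore at most the largest of
\[
n+a-2,\qquad n'+a'-2,\qquad n+a'-2-e,\qquad n'+a-2+e.
\]
We have $0\leq e\leq d$ and $n'+a+d=n+a'$, so each of these is at most $k_0-1$. Thus all the diagonals lie in an interval of $k_0$ consecutive integers.

\medskip
{\it Case: $k\geq k_0$.} Distinct diagonals $c$ now give distinct elements $\zeta^{-c-g_{j-1}}$ of $K^*$. These also differ from the elements $\zeta^{-g_{j-1}}u$ with $u\in U$, which do not lie in $\langle\zeta\rangle$.

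By \eqref{total}, \eqref{steps} and \eqref{ustep}, the $V$-boxes and elements of $U$ with time $j$ together number at most $\gamma_j$. The $W$-boxes with time $j$ also number at most $\gamma_j$. So at most $2\gamma_j$ objects have time $j$.

Suppose that $j$ is outer and not shared. On a given diagonal $c$, the boxes with time $j$ are then all of one kind. By \eqref{steps} or \eqref{outerstep}, there are at most $\nu_j(\zeta^{-c-g_{j-1}})$ of them. A single application of \eqref{total} now shows that at most $\gamma_j\leq2\gamma_j-1$ objects have time $j$.

By Lemma~\ref{shared}, at least $g-t'-n'a$ indices are outer and not shared. Summing over $j$ gives
\begin{equation}\label{final}
na+n'a'+|U|\leq2g-(g-t'-n'a).
\end{equation}
By \eqref{budget} and \eqref{delta}, it follows that
\[
b\leq|U|+t-t'\leq g+t-na-n'a'+n'a=\delta.
\]

{\it Case: $k<k_0$.} Write $k_0-k=h_1+h_2$ with $h_1=\lfloor(k_0-k)/2\rfloor$. Discard every box whose diagonal is among the lowest $h_1$ or the highest $h_2$ integers of our interval. The $h$th integer from either end is the diagonal of at most $h$ boxes of each kind. So we discard at most
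\[
h_1(h_1+1)+h_2(h_2+1)=\varepsilon(k)
\]
boxes. The remaining diagonals are distinct modulo $k$, and the preceding count applies to the remaining objects. Thus \eqref{final} holds with $\varepsilon(k)$ subtracted from its left side, and $b\leq\delta+\varepsilon(k)$. \qed

\section{Secant planes along the general curve}\label{generalcurve}

We keep the notation $n$, $n'$, $a$, but $a$ and $r$ may now be negative. Note that $\delta=g+t-na-n'r$.

{\flushleft\bf Proof of Theorem~\ref{general}.} Every component of the scheme $G^s_m(C)$ of linear series has dimension at least $\rho$, by its construction as a degeneracy locus. The choice of $W\subset V$ and of $p_1,\dots,p_t$ adds $n'(d-r)+t$ parameters. The vanishing of $W$ along $D$ is given locally by $n'd$ equations. So every component of $G(C)$ has dimension at least $\delta$.

For the opposite inequality, stratify $G(C)$ by the numbers
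\[
h^0(L)=n+i,\qquad h^0(L(-D))=n'+j,
\]
where $i,j\geq0$. Both numbers are at most $m+1$, so only finitely many pairs $(i,j)$ need be considered. On a nonempty stratum, Riemann--Roch gives
\begin{equation}\label{positivity}
a+i=h^1(L)\geq0,\qquad r+j-i=h^1(L(-D))-h^1(L)\geq0,
\end{equation}
and clearly $1\leq n'+j\leq n+i$. Theorem~\ref{gonal} therefore applies with $(s+i,\,r+j-i)$ in place of $(s,r)$. Choose $k$ invertible in $K$ and so large that the error term vanishes. The resulting bound is an open condition on the curve, and $\mc{M}_g$ is irreducible \cite{DM}. Hence for general $C$, the image of the stratum in $\Pic^m(C)\times C^t$ has dimension at most
\[
g+t-(n+i)(a+i)-(n'+j)(r+j-i).
\]
Over a point of this image, $W$ varies in a Grassmannian of dimension $n'j$. Given $W$, the space $V\supset W$ varies in a Grassmannian of dimension $(n-n')i$. Adding, we find that the stratum has dimension at most
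\[
\delta-i(a+i)-j(r+j-i).
\]
By \eqref{positivity}, this is at most $\delta$. \qed

{\flushleft\bf Proof of Theorem~\ref{criterion}.} The first two inequalities are necessary by the Brill--Noether theorem, which is the case $d=r=0$ of Theorem~\ref{general}. The third is necessary by Theorem~\ref{general} with $t=d$.

Conversely, assume that all three hold and that $0\leq d-r-1\leq s-2$. The main theorem of \cite{CL} states that, in any characteristic, a general curve then has a map to the blow-up of $\PP^s$ along a $(d-r-1)$-plane with the following properties: the induced map to $\PP^s$ is nondegenerate of degree $m$, and the exceptional divisor pulls back to a divisor $D$ of degree $d$. The hyperplanes through the center of the blow-up define an inclusion \eqref{inclusion}. \qed

{\flushleft\bf Remarks.}
\begin{itemize}
\item The threshold $k_0$ in Theorem~\ref{gonal} is optimal when $d=r$. In that case $\Sigma(C)\cong W^s_{m-d}(C)\times C^t$. Assume that the characteristic is zero, $s\geq1$, $g-m+d+s\geq2$, and $\rho(g,s,m-d)\geq0$. By \cite[Thm. 1.3]{Pf}, the locus $W^s_{m-d}$ of a general $k$-gonal curve has the expected dimension exactly when $k\geq g-(m-d)+2s=k_0$. We do not claim that $k_0$ is optimal when $d>r$, nor that $\varepsilon(k)$ is the true excess when $k<k_0$.

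\item Theorem~\ref{general} concerns dimensions only. Cela and Lian also ask whether the space of inclusions on a general curve is smooth, in analogy with the Gieseker--Petri theorem \cite[\S2.2]{CL}. Our argument proves neither smoothness nor reducedness.
\end{itemize}

\begin{thebibliography}{CDPR}

\bibitem[CL]{CL} A. Cela and C. Lian, {\it Brill--Noether existence with secants}, arXiv:2609.26713.

\bibitem[CDPR]{CDPR} F. Cools, J. Draisma, S. Payne, and E. Robeva, {\it A tropical proof of the Brill--Noether theorem}, Adv. Math. {\bf 230} (2012), 759--776.

\bibitem[Co]{Co} E. Cotterill, {\it Geometry of curves with exceptional secant planes: linear series along the general curve}, arXiv:0706.2049.

\bibitem[CHZ]{CHZ} E. Cotterill, X. He, and N. Zhang, {\it Secant planes of a general curve via degenerations}, arXiv:1901.06430.

\bibitem[DM]{DM} P. Deligne and D. Mumford, {\it The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES {\bf 36} (1969), 75--109.

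\bibitem[EH]{EH} D. Eisenbud and J. Harris, {\it Divisors on general curves and cuspidal rational curves}, Invent. Math. {\bf 74} (1983), 371--418.

\bibitem[Fa1]{Fa1} G. Farkas, {\it Higher ramification and varieties of secant divisors on the generic curve}, J. London Math. Soc. (2) {\bf 78} (2008), 418--440.

\bibitem[Fa2]{Fa2} G. Farkas, {\it Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.

\bibitem[Fu]{Fu} W. Fulton, {\it Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. (2) {\bf 90} (1969), 542--575.

\bibitem[GH]{GH} P. Griffiths and J. Harris, {\it On the variety of special linear systems on a general algebraic curve}, Duke Math. J. {\bf 47} (1980), 233--272.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov, and A. Varchenko, {\it Reality property of discrete Wronski map with imaginary step}, Lett. Math. Phys. {\bf 100} (2012), 151--160.

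\bibitem[Os]{Os} B. Osserman, {\it A simple characteristic-free proof of the Brill--Noether theorem}, arXiv:1108.4967.

\bibitem[Pf]{Pf} N. Pflueger, {\it Brill--Noether varieties of $k$-gonal curves}, Adv. Math. {\bf 312} (2017), 46--63.

\end{thebibliography}
\end{document}
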